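\documentclass{article}

\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\tq}{\hat\vartheta}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\RR}{\mathcal R}

\title{\Large\bf A short proof of the sum rules\\ for the supersymmetric eight-vertex model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brasseur and Hagendorf expressed several scalar products of the distinguished eigenvector of the supersymmetric eight-vertex model through the polynomials of Rosengren and Zinn-Justin. A shorter proof of these sum rules is given under the same hypothesis, namely Zinn-Justin's conjecture on the inhomogeneous eigenvector. The inhomogeneous scalar products are normalised so that they become ordinary polynomials. They all obey one reduction relation, which comes from the determinant of a $2\times2$ matrix, and are identified by counting roots. The homogeneous limit is then an evaluation at the origin.
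\end{abstract}

\section{Introduction}

The eight-vertex model is called supersymmetric when its weights satisfy
\begin{equation}
(a^2+ab)(b^2+ab)=(c^2+ab)(d^2+ab).
\end{equation}
Stroganov \cite{Str} predicted that its transfer matrix on a periodic row of odd length $L=2n+1$ has the eigenvalue $(a+b)^L$, and Hagendorf and Li\'enardy \cite{HL} proved it. Mangazeev and Bazhanov \cite{MB} and Razumov and Stroganov \cite{RS} found many conjectural properties of the eigenvectors. Zinn-Justin \cite{ZJ} computed their norm from a conjecture on the inhomogeneous model. His answer involves a family of symmetric polynomials $H_{2k}$, which were also studied by Rosengren \cite{Ros}.

Under the same conjecture, Brasseur and Hagendorf \cite{BH} considered a suitably normalised eigenvector $|\psi_n\rangle$ and the scalar products
\begin{equation}
\label{eq:S}
\begin{aligned}
S_n&=\bigl((\langle\up\dn|+\mu\langle\dn\up|)^{\otimes n}\otimes\langle\up|\bigr)|\psi_n\rangle,\\
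\bar S_n^\pm&=\bigl((\langle\up\up|+\nu\langle\dn\dn|)^{\otimes n}\otimes(\langle\up|\pm\langle\dn|)\bigr)|\psi_n\rangle.
\end{aligned}
\end{equation}
Their main result \cite[Theorems 4.1 and 4.6]{BH} expresses these through the $H_{2k}$, and states that they are polynomials in $\mu$, $\nu$ and the anisotropy parameter $\zeta$. To our knowledge, theirs is the only proof in the literature.

The purpose of this article is to give a simpler proof of the whole result (Theorem~\ref{thm:main}) and of its inhomogeneous version (Theorem~\ref{thm:inhom}). We start where \cite{BH} starts, from Zinn-Justin's conjecture and the relations that he derived from it. We also keep the idea of deforming \eqref{eq:S} with solutions of the boundary Yang-Baxter equation, and an induction in the manner of Izergin and Korepin \cite{ICK}. No result proved in \cite{BH} is used. There are three changes.
\begin{enumerate}
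\item We use a two-site basis that diagonalises the $\check R$-matrix. The boundary vectors are then linear in $\mu$ and $\nu$, and the scalar products are polynomials from the outset. No elliptic determinant is needed, and nothing has to be converted in the homogeneous limit.
\item We choose the reduction point so that a singlet forms \emph{between} two neighbouring boundary vectors. The coefficient of the reduction relation is then a $2\times 2$ determinant, and one computation covers $S_n$ and $\bar S_n^\pm$.
\item This single relation carries the induction. It leaves one constant vector undetermined, at $n=2$, and a proportionality argument fixes it.
\end{enumerate}

The article is organised as follows. Section~\ref{sec:model} introduces the model and its eigenvector. The inhomogeneous scalar products are computed in Section~\ref{sec:SP}. In Section~\ref{sec:hom}, we deduce the sum rules and compare the two proofs. Section~\ref{sec:concl} contains concluding remarks.

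\section{The inhomogeneous eight-vertex model}
\label{sec:model}

This section collects known material. We fix our conventions in Section~\ref{sec:not}, introduce a polynomial variable in Section~\ref{sec:w}, and state the properties of the eigenvector in Section~\ref{sec:ev}.

\subsection{Notations}
\label{sec:not}

Each site carries the space $\mathbb C^2$, with basis $|\up\rangle,|\dn\rangle$ and Pauli matrices $\sigma^x,\sigma^z$. A bra is the transpose of a ket. If it has fewer sites than the ket to which it is applied, then it acts on the first sites. On two sites, we use the basis
\begin{equation}
\begin{aligned}
|e_1\rangle&=|\up\dn\rangle-|\dn\up\rangle,&\qquad |e_2\rangle&=|\up\dn\rangle+|\dn\up\rangle,\\
|e_3\rangle&=|\up\up\rangle+|\dn\dn\rangle,& |e_4\rangle&=|\up\up\rangle-|\dn\dn\rangle.
\end{aligned}
\end{equation}

Throughout, $\eta=\pi/3$ and $p=\ee^{\ii\pi\tau}$ with $\operatorname{Im}\tau>0$. For $\gamma=1,\dots,4$, we denote the Jacobi theta functions of nomes $p$ and $p^2$ by $\vartheta_\gamma(x)=\vartheta_\gamma(x,p)$ and $\tq_\gamma(x)=\vartheta_\gamma(x,p^2)$. The basis is labelled to match these functions. With the signs $(s_\gamma)=(-,-,+,+)$ and $(s'_\gamma)=(-,+,+,-)$, we have
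\begin{equation}
\label{eq:signs}
\begin{aligned}
\vartheta_\gamma(x+\pi)&=s_\gamma\vartheta_\gamma(x),&\qquad \sigma_1^z\sigma_2^z|e_\gamma\rangle&=s_\gamma|e_\gamma\rangle,\\
\vartheta_\gamma(x+\pi\tau)&=s'_\gamma\,p^{-1}\ee^{-2\ii x}\vartheta_\gamma(x),& \sigma_1^x\sigma_2^x|e_\gamma\rangle&=s'_\gamma|e_\gamma\rangle.
\end{aligned}
\end{equation}
Apart from the parities, zeroes and shifts of the theta functions, we only need two of Watson's identities \cite[\S20.7]{DLMF}:
\begin{equation}
\label{eq:Watson}
\begin{aligned}
\vartheta_1(x)\vartheta_2(y)&=\tq_1(x+y)\tq_4(x-y)+\tq_4(x+y)\tq_1(x-y),\\
\vartheta_3(x)\vartheta_4(y)&=\tq_4(x+y)\tq_4(x-y)-\tq_1(x+y)\tq_1(x-y).
\end{aligned}
\end{equation}
Their cases $y=x$ and $y=0$ show that $\prod_\gamma\vartheta_\gamma(x)$ is a constant multiple of $\vartheta_1(2x)$. Since $2\eta=\pi-\eta$, it follows that
\begin{equation}
\label{eq:t}
\prod_{\gamma=1}^4t_\gamma(x)=\frac{\vartheta_1(\eta+2x)}{\vartheta_1(\eta)},\qquad\text{where}\quad t_\gamma(x)=\frac{\vartheta_\gamma(\eta-x)}{\vartheta_\gamma(\eta)}.
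\end{equation}

\subsection{The polynomial variable}
\label{sec:w}

We define the constants
\begin{equation}
A=\vartheta_1(\eta),\qquad \kappa=\frac{\tq_4(\eta)}{\tq_4(0)},\qquad \zeta=\frac{\tq_1(\eta)^2}{\tq_4(\eta)^2},\qquad \delta=1-\zeta^2,
\end{equation}
and the functions
\begin{equation}
D(x)=t_1(x)t_1(-x),\qquad w(x)=-\frac{\kappa\,\vartheta_1(x)^2}{A^2D(x)}=\frac{\kappa\,\vartheta_1(x)^2}{\vartheta_1(x-\eta)\vartheta_1(x+\eta)}.
\end{equation}
The function $w$ is the one used in \cite{ZJ,BH}. It is even and elliptic, with periods $\pi,\pi\tau$ and simple poles at $\pm\eta$. Hence, an even elliptic function whose only poles are at $\pm\eta$, of order at most $m$, is a polynomial in $w(x)$ of degree at most $m$. We also set
\begin{equation}
(g_1,g_2,g_3,g_4)=(0,-2,1+\zeta,1-\zeta),\qquad \ell_\gamma(w)=1-g_\gamma w,\qquad J_\gamma=1/g_\gamma\quad(\gamma\neq1).
\end{equation}
Finally, we call a triple of numbers $(w_1,w_2,v)$ a \emph{wheel} if
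\begin{equation}
\label{eq:wheel}
\delta\,w_1w_2v=1,\qquad \delta\,(w_1+w_2+v)=3+\zeta^2.
\end{equation}
Versions of the following identities appear in \cite{ZJ,Ros,BH}.

\begin{lemma}
\label{lem:w}
We have $\kappa^3\delta=1$ and
\begin{align}
t_\gamma(x)t_\gamma(-x)&=D(x)\,\ell_\gamma(w(x)),\label{eq:w1}\\
\vartheta_\gamma(x)^2/\vartheta_\gamma(\eta)^2&=\kappa^{-1}D(x)\bigl(g_\gamma^2/\delta-w(x)\bigr),\label{eq:w2}\\
\vartheta_1(x-y)\vartheta_1(x+y)&=\kappa^{-1}A^2D(x)D(y)\bigl(w(y)-w(x)\bigr).\label{eq:w3}
\end{align}
Moreover, $(w(\eta-z),w(\eta+z),w(z))$ is a wheel whenever its entries are finite.
\end{lemma}
\begin{proof}
The identities \eqref{eq:Watson} at $(x,y)=(\eta,0),(0,\eta),(\eta,\eta)$ give $\vartheta_\gamma(0)/\vartheta_\gamma(2\eta)=\kappa g_\gamma$. The product of the cases $\gamma=3,4$ reads $\tq_4(0)/\tq_4(4\eta)=\kappa^2\delta$, that is, $\kappa^3\delta=1$.

After division by $D(x)$, the left-hand sides of \eqref{eq:w1}--\eqref{eq:w3} are polynomials of degree at most one in $w(x)$. So it suffices to compare the two sides at $x=0$, where $D=1$ and $w=0$, and at $x=\eta$, where $D=0$ and $Dw=-\kappa$. They agree by the first paragraph.

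The product $w(z-\eta)w(z+\eta)w(z)$ equals $\kappa^3$, because $\vartheta_1(z\pm2\eta)=-\vartheta_1(z\mp\eta)$. The sum of these three values has the periods $\eta,\pi\tau$ and at most one simple pole per cell, so it is constant. At $z=\pi/2$, the values are $-1/2,-1/2,4/\delta$ by \eqref{eq:w1} and \eqref{eq:w2} with $\gamma=2$. Their sum is $(3+\zeta^2)/\delta$.
\end{proof}

\subsection{The eigenvector}
\label{sec:ev}

The weights of the supersymmetric model and its $\check R$-matrix, in the basis $|\up\up\rangle,|\up\dn\rangle,|\dn\up\rangle,|\dn\dn\rangle$, are
\begin{equation}
\label{eq:weights}
\begin{aligned}
a(u)&=\tq_4(2\eta)\tq_1(u+2\eta)\tq_4(u),\\
b(u)&=\tq_4(2\eta)\tq_4(u+2\eta)\tq_1(u),\\
c(u)&=\tq_1(2\eta)\tq_4(u+2\eta)\tq_4(u),\\
d(u)&=\tq_1(2\eta)\tq_1(u+2\eta)\tq_1(u),
\end{aligned}
\qquad\quad
\check R=\begin{pmatrix}a&0&0&d\\0&c&b&0\\0&b&c&0\\d&0&0&a\end{pmatrix}.
\end{equation}
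We write $r=a+b$ and $\RR(u)=\check R(u)/r(u)$. The matrix $R$ is $\check R$ with $b$ and $c$ interchanged. The transfer matrix on $L=2n+1$ sites is $T(u)=\operatorname{tr}_0\bigl(R_{0,L}(u_L-u)\cdots R_{0,1}(u_1-u)\bigr)$.

\begin{conjecture}[Zinn-Justin \cite{ZJ}]
\label{conj}
The equations
\begin{equation}
T(u)|\Psi\rangle=\prod_{i=1}^Lr(u_i-u)|\Psi\rangle,\qquad \sigma_1^x\cdots\sigma_L^x|\Psi\rangle=(-1)^n|\Psi\rangle
\end{equation}
have a solution $|\Psi_n(u_1,\dots,u_L)\rangle$, unique up to normalisation, whose components are entire, generically non-zero and free of common factors. The shifts of $u_i$ by $\pi$ and $2\pi\tau$ act on it as $\prod_{j\neq i}\sigma_j^z$ and $p^{-4n}\ee^{-2\ii\sum_j(u_i-u_j)}$, respectively.
\end{conjecture}

This conjecture is the hypothesis of the theorems of \cite{BH}, and we assume it from now on. It enters only through the following consequences.

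\begin{theorem}[Zinn-Justin {\cite[Section 2]{ZJ}}]
\label{thm:ZJ}
The entire vectors $|\Psi_n\rangle$ can be normalised so that $|\Psi_0\rangle=|\up\rangle+|\dn\rangle$ and
\begin{align}
|\Psi_n(\dots,u_{i+1},u_i,\dots)\rangle&=\RR_{i,i+1}(u_{i+1}-u_i)|\Psi_n(\dots,u_i,u_{i+1},\dots)\rangle,\label{eq:exch}\\
|\Psi_n(\dots,u_i+\pi,\dots)\rangle&=\prod_{j\neq i}\sigma_j^z\,|\Psi_n(\dots,u_i,\dots)\rangle,\label{eq:pi}\\
|\Psi_n(\dots,u_i+\pi\tau,\dots)\rangle&=(-p)^{-n}\ee^{-\ii\sum_j(u_i-u_j)}\sigma_i^x|\Psi_n(\dots,u_i,\dots)\rangle,\label{eq:tau}\\
|\Psi_n(\dots,z-\eta,z+\eta,\dots)\rangle&=\prod_{j\neq i,i+1}\vartheta_1(u_j-z)\;|e_1\rangle_{i,i+1}\otimes|\Psi_{n-1}(\dots)\rangle.\label{eq:red}
\end{align}
In \eqref{eq:red}, the arguments $z\mp\eta$ are at the sites $i,i+1$, and $|\Psi_{n-1}\rangle$ carries the other sites and arguments.
\end{theorem}

Since $\vartheta_1(u_j-z)=\vartheta_1(u_i-u_j-2\eta)$ for $u_i=z-\eta$, this is the normalisation chosen in \cite{BH}. The vector in \eqref{eq:S} is defined by
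\begin{equation}
\label{eq:psi}
|\psi_n\rangle=\mathcal N_n|\Psi_n(0,\dots,0)\rangle,\qquad \mathcal N_n=(-1)^{\lfloor(n+1)/2\rfloor}A^{-n^2}\kappa^{-n(n+1)/2}.
\end{equation}

\begin{lemma}
\label{lem:psi1}
We have
\begin{equation}
\begin{aligned}
\langle e_1|\psi_1\rangle&=0,&\qquad \langle e_2|\psi_1\rangle&=2(|\up\rangle-|\dn\rangle),\\
\langle e_3|\psi_1\rangle&=-(1+\zeta)(|\up\rangle-|\dn\rangle),& \langle e_4|\psi_1\rangle&=(1-\zeta)(|\up\rangle+|\dn\rangle).
\end{aligned}
\end{equation}
\end{lemma}
\begin{proof}
Identify $\up,\dn$ with $+,-$, and put $\phi_+=\tq_1$, $\phi_-=\tq_4$. We verify the formula, quoted in \cite{BH},
\begin{equation}
(\Psi_1)_{\epsilon_1\epsilon_2\epsilon_3}=\frac{2\epsilon_1\epsilon_2\epsilon_3}{\vartheta_2(0)\tq_4(0)}\prod_{i\bmod3}\phi_{\epsilon_i\epsilon_{i+1}}(u_{i+1}-u_i+\eta).
\end{equation}
The right-hand side obeys \eqref{eq:pi} and \eqref{eq:tau}, since $\phi_\pm(u+\pi)=\mp\phi_\pm(u)$ and $\phi_\pm(u+\pi\tau)=\ii p^{-1/2}\ee^{-\ii u}\phi_\mp(u)$. It obeys \eqref{eq:red}, since $\phi_+(\pi)=0$ and $2\phi_+(u)\phi_-(u)=\vartheta_2(0)\vartheta_1(u)$. Thus, the difference of the two sides vanishes at $u_2=u_1+2\eta$, at $u_2=u_3-2\eta$, and at their translates by $\pi\tau$. These are four zeroes modulo $\pi$ and $2\pi\tau$, whereas the multipliers allow a non-zero component only two. So the difference vanishes.

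Setting $u_i=0$, we find $(\psi_1)_{\epsilon_1\epsilon_2\epsilon_3}=-\epsilon_1\epsilon_2\epsilon_3\zeta$ if the three spins are equal, and $-\epsilon_1\epsilon_2\epsilon_3$ otherwise. The lemma follows.
\end{proof}

\section{Scalar products}
\label{sec:SP}

We define the inhomogeneous scalar products in Section~\ref{sec:def}. In Section~\ref{sec:prop}, we show that they are symmetric polynomials and derive their reduction relation. The matching relation for $H_{2k}$ is obtained in Section~\ref{sec:H}, and the two are compared in Section~\ref{sec:det}.

\subsection{Definition}
\label{sec:def}

Let
\begin{equation}
N=(\nu-\zeta)(\nu\zeta-1),\qquad \bar\mu=-\frac{(\mu-1)^2}{\delta\mu},\qquad \bar\nu=-\frac{N}{\delta\nu}.
\end{equation}
As \eqref{eq:S} is polynomial in $\mu$ and $\nu$, we may suppose that $\mu\neq0$ and $\nu\notin\{0,\pm1,\zeta^{\pm1}\}$. We treat two cases at once. Case~I leads to $S_n$ and case~II to $\bar S_n^\pm$. Their data are
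\begin{equation}
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|c|c|c}
&\alpha,\beta&\alpha',\beta'&2m_\alpha,\ 2m_\beta&\langle\xi|&C&Y\\\hline
\text{I}&1,2&3,4&1-\mu,\ 1+\mu&\langle\up|&2\mu&(J_2,\bar\mu)\\
\text{II}&3,4&1,2&1+\nu,\ 1-\nu&\langle\up|\pm\langle\dn|&\nu&(0,J_3,J_4,\bar\nu)
\end{array}
\end{equation}
The boundary vector is
\begin{equation}
\label{eq:chi}
|\chi(x)\rangle=\frac{m_\alpha t_\beta(x)|e_\alpha\rangle+m_\beta t_\alpha(x)|e_\beta\rangle}{t_{\alpha'}(-x)\,t_{\beta'}(-x)}.
\end{equation}
At $x=0$, it equals $|\up\dn\rangle+\mu|\dn\up\rangle$ in case~I and $|\up\up\rangle+\nu|\dn\dn\rangle$ in case~II. Up to a scalar factor, it is a special case of the known solution of the boundary Yang-Baxter equation \cite{IK,HSFY}. We include the short verification.

\begin{lemma}
\label{lem:chi}
For arbitrary $m_\alpha,m_\beta$, we have $\RR(2x)|\chi(x)\rangle=|\chi(-x)\rangle$ and
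\begin{equation}
\label{eq:bYBE}
\RR_{1,2}(x-y)\RR_{2,3}(-x-y)|\chi(x)\rangle\otimes|\chi(y)\rangle=\RR_{3,4}(x-y)\RR_{2,3}(-x-y)|\chi(y)\rangle\otimes|\chi(x)\rangle.
\end{equation}
\end{lemma}
\begin{proof}
The eigenvalues of $\check R(2x)$ on $|e_1\rangle,\dots,|e_4\rangle$ are $c-b,\,c+b,\,a+d,\,a-d$. By \eqref{eq:Watson}, the one on $|e_\gamma\rangle$ is a constant multiple of $t_\gamma(x)\prod_{\gamma'\neq\gamma}t_{\gamma'}(-x)$, and $r(2x)$ is a constant multiple of $\vartheta_1(\eta+2x)$. From \eqref{eq:t} and $\RR(0)=1$, we obtain
\begin{equation}
\RR(2x)|e_\gamma\rangle=\prod_{\gamma'\neq\gamma}\frac{t_{\gamma'}(-x)}{t_{\gamma'}(x)}\,|e_\gamma\rangle.
\end{equation}
This gives the first relation.

For the second, let $f_\up(x),f_\dn(x)$ be the two non-trivial components of $|\chi(x)\rangle$, labelled by their first spin, and put
\[
U=f_\up(x)f_\up(y)-f_\dn(x)f_\dn(y),\qquad W=f_\up(x)f_\dn(y)-f_\dn(x)f_\up(y).
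\]
Write $a,b,c,d$ for the weights at $x-y$ and $a',b',c',d'$ for those at $-x-y$. Each component of \eqref{eq:bYBE} is either trivial or one of
\[
\text{I:}\quad bc'U=ca'W,\quad db'U=ad'W;\qquad\quad \text{II:}\quad da'U=ac'W,\quad bd'U=cb'W.
\]
Let $u=x-y$ and $u'=2\eta-x-y$. By \eqref{eq:weights}, both equations of each case say that $(U,W)$ is proportional to
\[
\text{I:}\quad\bigl(\tq_4(u)\tq_1(u'),\,\tq_1(u)\tq_4(u')\bigr);\qquad\quad \text{II:}\quad\bigl(\tq_4(u)\tq_4(u'),\,\tq_1(u)\tq_1(u')\bigr).
\]
By \eqref{eq:chi}, $(U,W)$ is proportional to
\[
\Bigl(t_\alpha(x)t_\beta(y)+t_\beta(x)t_\alpha(y),\ \mp\bigl(t_\alpha(x)t_\beta(y)-t_\beta(x)t_\alpha(y)\bigr)\Bigr),
\]
with the upper sign in case~I. The claim now follows from \eqref{eq:Watson}.
\end{proof}

We define
\begin{align}
Z_n&=\bigl(\langle\chi(x_1)|\otimes\cdots\otimes\langle\chi(x_n)|\otimes\langle\xi|\bigr)|\Psi_n(x_1,-x_1,\dots,x_n,-x_n,0)\rangle,\label{eq:Z}\\
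P_n&=\mathcal N_nZ_n\prod_{i=1}^nD(x_i)^{-n}.\label{eq:P}
\end{align}
In case~II, we combine the two choices of $\langle\xi|$ into a vector $P_n=(P_n^+,P_n^-)$. At $x_1=\dots=x_n=0$, the function $P_n$ is exactly $S_n$ in case~I and $(\bar S_n^+,\bar S_n^-)$ in case~II.

\subsection{Properties}
\label{sec:prop}

\subsubsection{Symmetry and degree}

\begin{proposition}
\label{prop:poly}
For $n\geqslant1$ and arbitrary $m_\alpha,m_\beta$, the function $P_n$ is a symmetric polynomial in the variables $w_i=w(x_i)$. Its degree in each of them is at most $n-1$ in case~I, and at most $n$ in case~II.
\end{proposition}
\begin{proof}
The symmetry argument is that of \cite{BH}. With $|\Phi\rangle=|\Psi_n(y,x,-x,-y,\dots)\rangle$, the relation \eqref{eq:exch} gives
\begin{align*}
|\Psi_n(x,-x,y,-y,\dots)\rangle&=\RR_{2,3}(-x-y)\RR_{1,2}(x-y)|\Phi\rangle,\\
|\Psi_n(y,-y,x,-x,\dots)\rangle&=\RR_{2,3}(-x-y)\RR_{3,4}(x-y)|\Phi\rangle.
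\end{align*}
As $\RR$ is a symmetric matrix, the transpose of \eqref{eq:bYBE} shows that $Z_n$ is symmetric in $x_1,x_2$. The same argument applies to each pair $x_i,x_{i+1}$. Furthermore, \eqref{eq:exch} and $\langle\chi(-x)|\RR(-2x)=\langle\chi(x)|$ show that $Z_n$ is even in each $x_i$.

We now consider $Z_n$ as a function of $x_1$. By \eqref{eq:chi}, its poles lie in $-\eta+\frac\pi2(\mathbb Z+\tau\mathbb Z)$. This set is disjoint from its negative and $Z_n$ is even, so $Z_n$ is entire.

By \eqref{eq:pi} and \eqref{eq:tau}, the shifts of $x_1$ by $\pi$ and $\pi\tau$ act on the ket in \eqref{eq:Z} as
\[
\sigma_1^z\sigma_2^z\qquad\text{and}\qquad(p^{-1}\ee^{-2\ii x_1})^{2n+1}\sigma_1^x\sigma_2^x.
\]
By \eqref{eq:signs}, its component along $|e_\gamma\rangle$ on the first two sites therefore has the multipliers of $\vartheta_\gamma(x_1)D(x_1)^n$. The coefficient of $|e_\gamma\rangle$ in \eqref{eq:chi} has the multipliers of $1/\vartheta_\gamma$, because $s_1s_2s_3s_4=s'_1s'_2s'_3s'_4=1$ and $\ee^{6\ii\eta}=1$. Hence, $P_n$ is even and elliptic, with poles of order at most $n$ at $\pm\eta$ only. It is a polynomial in $w_1$ of degree at most $n$.

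In case~I, $|\chi(x_1)\rangle$ is regular at $x_1=-\eta$. The ket vanishes there, by \eqref{eq:red} with $z=0$ and $u_L=0$. This lowers the order of the poles, and so the degree, by one.
\end{proof}

\subsubsection{The reduction relation}

The next proposition is the main step. We denote by $|Y|$ the length of the list $Y$.

\begin{proposition}
\label{prop:red}
Let $n\geqslant2$ and $(w_1,w_2,v)=(w(\eta-z),w(\eta+z),w(z))$ with generic $z$. Then
\begin{equation}
\label{eq:Pred}
P_n(w_1,\dots,w_n)=C\left(\frac\delta v\right)^{n-2+|Y|/2}\prod_{y\in Y}(v-y)\prod_{j=3}^n(v-w_j)^2\;P_{n-2}(w_3,\dots,w_n).
\end{equation}
\end{proposition}
\begin{proof}
We set $x_1=\eta-z$ and $x_2=\eta+z$, and abbreviate
\[
D=D(z),\qquad \Pi(z)=\vartheta_1(-z)\prod_{j=3}^n\vartheta_1(z-x_j)\vartheta_1(z+x_j).
\]

\noindent\textit{Part 1: Removing four sites.} The second and third arguments of $|\Psi_n\rangle$ in \eqref{eq:Z} are $z-\eta$ and $z+\eta$. By \eqref{eq:red}, this vector equals
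\begin{equation}
\label{eq:step1}
-\vartheta_1(\eta-2z)\vartheta_1(\eta+2z)\,\Pi(z)\;|e_1\rangle_{2,3}\otimes|\Psi_{n-1}(\eta-z,-\eta-z,\dots)\rangle.
\end{equation}

Let $M(x)$ be the $2\times2$ matrix of components of the numerator of \eqref{eq:chi}, and let $\Omega=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ be that of $|e_1\rangle$. Contracting the first two numerators with $|e_1\rangle_{2,3}$ leaves the bra with matrix $M(x_1)\Omega M(x_2)$ on the sites $1,4$. We have $t_\gamma(x_1)=\vartheta_\gamma(z)/\vartheta_\gamma(\eta)$ and $t_\gamma(x_2)=\vartheta_\gamma(-z)/\vartheta_\gamma(\eta)$. Only $\vartheta_1$ is odd and only $|e_1\rangle$ is antisymmetric. Hence $M(x_2)=\mp M(x_1)^t$, with the upper sign in case~I. Moreover, \eqref{eq:w2} gives
\[
\det M(x_1)=m_\alpha^2t_\beta(x_1)^2-m_\beta^2t_\alpha(x_1)^2=\frac D\kappa\left(\frac{m_\alpha^2g_\beta^2-m_\beta^2g_\alpha^2}{\delta}-(m_\alpha^2-m_\beta^2)v\right)=\pm\frac{Dq}{\kappa},
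\]
where $q=\mu(v-\bar\mu)$ in case~I and $q=\nu(v-\bar\nu)$ in case~II. The identity $M\Omega M^t=(\det M)\Omega$ now yields, in both cases,
\begin{equation}
\label{eq:step2}
M(x_1)\,\Omega\,M(x_2)=-\kappa^{-1}Dq\;\Omega.
\end{equation}

It remains to apply $\langle e_1|$ to the vector $|\Psi_{n-1}\rangle$ in \eqref{eq:step1}. Here, we use the device of Zinn-Justin's computation of the norm \cite[Section 3]{ZJ}. At $u=-2\eta$, we have $a=d=0$ and $c=-b\neq0$, so that $\langle e_1|\RR(-2\eta)=-2\langle e_1|$. By \eqref{eq:exch}, \eqref{eq:red} and $\Pi(-z)=-\Pi(z)$,
\begin{equation}
\label{eq:step3}
\langle e_1|\Psi_{n-1}(\eta-z,-\eta-z,\dots)\rangle=-\tfrac12\langle e_1|\Psi_{n-1}(-z-\eta,-z+\eta,\dots)\rangle=\Pi(z)|\Psi_{n-2}(\dots)\rangle.
\end{equation}
Combining \eqref{eq:step1}--\eqref{eq:step3}, we obtain
\begin{equation}
\label{eq:Zred}
Z_n=\frac{\vartheta_1(\eta-2z)\vartheta_1(\eta+2z)}{\prod_{\gamma=\alpha',\beta'}t_\gamma(-x_1)t_\gamma(-x_2)}\;\kappa^{-1}Dq\;\Pi(z)^2\,Z_{n-2}.
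\end{equation}

\noindent\textit{Part 2: Normalisation.} We have $t_\gamma(-x_1)t_\gamma(-x_2)=t_\gamma(z)t_\gamma(-z)=D\ell_\gamma(v)$. By \eqref{eq:t}, the fraction in \eqref{eq:Zred} is therefore $A^2D^2\ell_\alpha(v)\ell_\beta(v)$. Lemma~\ref{lem:w} and \eqref{eq:psi} also give
\begin{gather*}
\Pi(z)^2=-(A^2D/\kappa)^{2n-3}\,v\prod_{j=3}^nD(x_j)^2(v-w_j)^2,\\
D(x_1)D(x_2)=D^2v/\kappa,\qquad \mathcal N_n/\mathcal N_{n-2}=-A^{4-4n}\kappa^{1-2n}.
\end{gather*}
When we insert these into \eqref{eq:P}, the powers of $A$, $D$ and $D(x_j)$ cancel, and we are left with
\[
P_n=(\kappa^3v)^{1-n}\,q\,\ell_\alpha(v)\ell_\beta(v)\prod_{j=3}^n(v-w_j)^2\;P_{n-2}.
\]
This is \eqref{eq:Pred}, because $\kappa^{-3}=\delta$, $\ell_1(v)\ell_2(v)=2(v-J_2)$ and $\ell_3(v)\ell_4(v)=(\delta/v)\,v(v-J_3)(v-J_4)$.
\end{proof}

\subsection{Polynomials}
\label{sec:H}

Let $h(w,w')=1-(3+\zeta^2)ww'+\delta ww'(w+w')$ and $\Delta(w_1,\dots,w_k)=\prod_{i<j}(w_j-w_i)$. The polynomials of Zinn-Justin and Rosengren are $H_0=1$ and
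\begin{equation}
\label{eq:H}
H_{2k}(w_1,\dots,w_{2k})=\frac{\prod_{i,j=1}^kh(w_i,w_{k+j})}{\Delta(w_1,\dots,w_k)\Delta(w_{k+1},\dots,w_{2k})}\det_{i,j=1}^k\left(\frac1{h(w_i,w_{k+j})}\right).
\end{equation}
The Vandermonde determinants divide the rest of this expression, by antisymmetry. So $H_{2k}$ is a polynomial in $\zeta$ and the $w_i$, of degree at most $k-1$ in each $w_i$. For example,
\begin{equation}
\label{eq:H4}
H_2=1,\qquad H_4=3+\zeta^2-\delta(w_1+w_2+w_3+w_4)+\delta^2w_1w_2w_3w_4.
\end{equation}
Parts (i) and (ii) of the next lemma are known \cite{ZJ,Ros}, and our proof of (i) follows Rosengren. Part (iii) is only needed in Section~\ref{sec:hom}.

\begin{lemma}
\label{lem:H}
Let $k\geqslant1$.
\begin{enumerate}
\item[(i)] $H_{2k}$ is symmetric in all its variables.
\item[(ii)] If $(w_1,w_2,v)$ is a wheel, then
\begin{equation}
\label{eq:Hred}
H_{2k}(w_1,\dots,w_{2k})=\left(\frac\delta v\right)^{k-1}\prod_{j=3}^{2k}(v-w_j)\;H_{2k-2}(w_3,\dots,w_{2k}).
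\end{equation}
\item[(iii)] $H_{2k}(y_1/\delta,y_2/\delta,w_3,\dots,w_{2k})$ is a polynomial in $\zeta,y_1,y_2,w_3,\dots,w_{2k}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Okada's identity \cite[Theorem 4.2]{Ok} states that, for indeterminates $w_i$ and $G_i$,
\[
\prod_{i,j=1}^k(G_{k+j}-G_i)\,\det_{i,j=1}^k\left(\frac{w_{k+j}-w_i}{G_{k+j}-G_i}\right)=(-1)^{k(k-1)/2}\det\mathcal V,
\]
where $\mathcal V$ is the $2k\times2k$ matrix with rows $(1,G_i,\dots,G_i^{k-1},w_i,w_iG_i,\dots,w_iG_i^{k-1})$. We choose $G_i=w_i^{-1}+(3+\zeta^2)w_i-\delta w_i^2$. Then $h(w_i,w_j)=-w_iw_j(G_j-G_i)/(w_j-w_i)$, and hence
\begin{equation}
\label{eq:alt}
H_{2k}=\pm\frac{(w_1\cdots w_{2k})^{k-1}}{\Delta(w_1,\dots,w_{2k})}\det\mathcal V,
\end{equation}
with a sign that depends only on $k$. This expression is symmetric.

(ii) By \eqref{eq:wheel}, we have
\begin{equation}
\label{eq:hfac}
h(w,w_2)=\delta w_2(w-w_1)(w-v),\qquad h(w_1,w)=\delta w_1(w-w_2)(w-v).
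\end{equation}
In particular, $h(w_1,w_2)=0$. Using (i), we let $w_1$ label the first row and $w_2$ the first column in \eqref{eq:H}. Only the terms containing the corner entry survive. They give $H_{2k-2}$, multiplied by $h(w,w_2)/(w-w_1)$ for each other row variable $w$ and by $h(w_1,w)/(w-w_2)$ for each other column variable $w$. Since $\delta^2w_1w_2=\delta/v$, this is \eqref{eq:Hred}.

(iii) The expression is a polynomial divided by a power of $\delta$. So it suffices to show that it is bounded as $\zeta\to\pm1$, for generic values of the other variables. Here, $w_1,w_2,G_1,G_2$ are $O(\delta^{-1})$. The entries of the first two rows of $\mathcal V$ are thus $O(\delta^{-k})$ in the last column and $O(\delta^{1-k})$ elsewhere, so that $\det\mathcal V=O(\delta^{1-2k})$. The prefactor in \eqref{eq:alt} is $O(\delta^{2-2k}\delta^{4k-3})=O(\delta^{2k-1})$.
\end{proof}

\subsection{Determinants}
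\label{sec:det}

For two lists $Y',Y''$ whose lengths have the parity of $n$, we write
\begin{equation}
[Y'\,|\,Y'']=H_{n+|Y'|}(w_1,\dots,w_n,Y')\,H_{n+|Y''|}(w_1,\dots,w_n,Y'').
\end{equation}
We also put $c_{\epsilon\epsilon'}=(\zeta+\epsilon)(\nu+\epsilon')$ for $\epsilon,\epsilon'=\pm1$. The following formulas are the polynomial form of \cite[Theorems 3.15 and 3.17]{BH}.

\begin{theorem}
\label{thm:inhom}
Let $k\geqslant0$. In case~I,
\begin{equation}
P_{2k}=(2\mu)^k\,[\varnothing\,|\,J_2,\bar\mu],\qquad P_{2k+1}=(2\mu)^k(\mu+1)\,[J_2\,|\,\bar\mu].
\end{equation}
In case~II,
\begin{align}
P_{2k}^\pm&=\frac{\nu^k}{2N}\Bigl(c_{\pm\mp}\,c_{+-}\,[0,J_4\,|\,J_3,\bar\nu]-c_{\mp\pm}\,c_{-+}\,[0,J_3\,|\,J_4,\bar\nu]\Bigr),\label{eq:Peven}\\
P_{2k+1}^\pm&=\frac{\nu^k}{2\zeta N}\Bigl(c_{\pm\mp}\,\nu(\zeta^2-1)\,[0\,|\,J_3,J_4,\bar\nu]-c_{\mp\pm}\,\zeta(\nu^2-1)\,[\bar\nu\,|\,0,J_3,J_4]\Bigr).\label{eq:Podd}
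\end{align}
\end{theorem}
\begin{proof}
Let $Q_n$ denote the right-hand side, and let $E_n=P_n-Q_n$. We prove that $E_n=0$ by induction.

\medskip
\noindent\textit{Part 1: Initial values.} In case~I, $P_0=1$, and the constant $P_1$ equals $\mu+1$ by Lemma~\ref{lem:psi1}. These are $Q_0$ and $Q_1$.

In case~II, $P_0=(2,0)=Q_0$, since $c_{+-}^2-c_{-+}^2=4N$. Next, $P_1$ is linear in $(m_3,m_4)$ and has degree at most one in $w$. The coefficient of $m_3$ vanishes at the zeroes of $t_4$, where $w=J_4$ by \eqref{eq:w1}. That of $m_4$ vanishes at the zeroes of $t_3$, where $w=J_3$. Lemma~\ref{lem:psi1} gives their values at $w=0$. Hence,
\begin{equation}
\label{eq:P1}
P_1(w)=\bigl(c_{--}\ell_3(w),\,-c_{++}\ell_4(w)\bigr).
\end{equation}
To compute $Q_1$, we note that
\begin{equation}
\label{eq:cc}
c_{\pm\mp}(\zeta^2-1)=c_{\mp\mp}(\zeta\pm1)^2,\qquad c_{\mp\pm}(\nu^2-1)=c_{\mp\mp}(\nu\pm1)^2.
\end{equation}
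With \eqref{eq:H4} and $N=\zeta(1+\nu^2)-\nu(1+\zeta^2)$, this gives
\begin{align*}
Q_1^\pm(w)&=\frac{c_{\mp\mp}}{2N}\Bigl((\zeta\pm1)^2\bigl(1+\nu^2-(1+\nu^2-2\zeta\nu)w\bigr)-(\nu\pm1)^2\bigl(1+\zeta^2-\delta w\bigr)\Bigr)\\
&=\pm c_{\mp\mp}\bigl(1-(1\pm\zeta)w\bigr),
\end{align*}
in agreement with \eqref{eq:P1}.

\medskip
\noindent\textit{Part 2: Counting roots.} Let $n\geqslant2$ and suppose that $E_{n-2}=0$. In each bracket of $Q_n$, the two lists together make up $Y$. By Lemma~\ref{lem:H}, $Q_n$ is therefore symmetric and obeys \eqref{eq:Pred}. Its degree in $w_1$ is at most $n-2+|Y|/2$, which is the bound of Proposition~\ref{prop:poly}.

Fix generic $x_2,\dots,x_n$. By Proposition~\ref{prop:red} with $z=\pm x_j-\eta$, and by symmetry, $E_n$ vanishes at the $2n-2$ distinct points
\[
w_1=w(x_j\pm\eta),\qquad j=2,\dots,n.
\]
Their number exceeds the degree of $E_n$ in case~I, and also in case~II if $n\geqslant3$. In these situations, $E_n=0$.

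\medskip
\noindent\textit{Part 3: Case~II with $n=2$.} The two points are the roots of $h(\,\cdot\,,w_2)$ by \eqref{eq:hfac}, and the degree is at most two. Thus $E_2=h(w_1,w_2)B$, where $B\in\mathbb C^2$ does not depend on $w_1$. By symmetry, it does not depend on $w_2$ either.

Take $x_1=-\eta-\pi\tau/2$. Then $t_4(-x_1)=0$, so $w_1=J_4$, and $|\chi(x_1)\rangle$ is finite. By \eqref{eq:tau} and by \eqref{eq:red} with $z=-\pi\tau/2$, the ket in \eqref{eq:Z} is a scalar multiple of $|e_4\rangle\otimes|\Psi_1(x_2,-x_2,0)\rangle$. So $P_2(J_4,w)$ is a scalar multiple of $P_1(w)$. We do not need the value of this scalar.

The same holds for $Q_2$. Indeed, $(J_4,J_4,v)$ is a wheel for $v=(1-\zeta)/(1+\zeta)$, and
\[
\delta\nu\,v\,c_{+-}=c_{--}\,\nu(\zeta^2-1),\qquad \delta\nu\,(v-\bar\nu)\,c_{-+}=c_{--}\,\zeta(\nu^2-1).
\]
Applying \eqref{eq:Hred} to \eqref{eq:Peven} and comparing with \eqref{eq:Podd}, we find $Q_2(J_4,w)=\zeta c_{--}(1-w/v)\,Q_1(w)$.

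Hence, the constant vector $B$ is a multiple of $P_1(w)$ for generic $w$. By \eqref{eq:P1}, the direction of $P_1(w)$ varies with $w$. Therefore, $B=0$.
\end{proof}

\section{The homogeneous limit}
\label{sec:hom}

We deduce the sum rules in Section~\ref{sec:closed}, and compare our argument with the original one in Section~\ref{sec:disc}. As in \cite{BH}, we take $0<p<1$, and omitted arguments of $H_{2k}$ are understood to be zero.

\subsection{Closed-form expressions}
\label{sec:closed}

\begin{theorem}[Brasseur and Hagendorf]
\label{thm:main}
Assume Conjecture~\ref{conj}. For each $k\geqslant0$,
\begin{align}
S_{2k}&=(2\mu)^kH_{2k}H_{2k+2}(J_2,\bar\mu),\\
S_{2k+1}&=(2\mu)^k(\mu+1)H_{2k+2}(J_2)H_{2k+2}(\bar\mu),\\
\bar S_{2k}^+&=\frac{\nu^k}{2N}\Bigl(c_{+-}^2H_{2k+2}(J_4)H_{2k+2}(J_3,\bar\nu)-c_{-+}^2H_{2k+2}(J_3)H_{2k+2}(J_4,\bar\nu)\Bigr),\\
\bar S_{2k}^-&=\frac{c_{+-}c_{-+}\nu^k}{2N}\Bigl(H_{2k+2}(J_4)H_{2k+2}(J_3,\bar\nu)-H_{2k+2}(J_3)H_{2k+2}(J_4,\bar\nu)\Bigr),\\
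\bar S_{2k+1}^\pm&=\frac{c_{\mp\mp}\nu^k}{2\zeta N}\Bigl(\nu(\zeta\pm1)^2H_{2k+2}H_{2k+4}(J_3,J_4,\bar\nu)\nonumber\\
&\hspace{4cm}-\zeta(\nu\pm1)^2H_{2k+2}(\bar\nu)H_{2k+4}(J_3,J_4)\Bigr).\label{eq:Sodd}
\end{align}
Moreover, $S_n$ is a polynomial in $\mu$ and $\zeta$, and $\bar S_n^\pm$ are polynomials in $\nu$ and $\zeta$.
\end{theorem}
\begin{proof}
\textit{Part 1: The formulas.} Set $w_1=\dots=w_n=0$ in Theorem~\ref{thm:inhom} and use \eqref{eq:cc}.

\medskip
\noindent\textit{Part 2: Polynomiality.} By \eqref{eq:S}, each scalar product is a polynomial of degree at most $n$ in $\mu$ or $\nu$. By Part~1 and Lagrange interpolation, its coefficients are rational functions of $\zeta$. Since $\zeta$ takes infinitely many values for $0<p<1$, the formulas are identities of rational functions. A pole of a coefficient at $\zeta_0\in\mathbb C$ would give a pole of the formula at $\zeta_0$ for generic $\mu$ or $\nu$. We fix such a value, with $N\neq0$ at $\zeta_0$, and show that there is no pole.

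This is clear for $\zeta_0\neq0,\pm1$. At $\zeta_0=\pm1$, each $H$ has at most two singular arguments: one of $J_3,J_4$, and $\bar\mu$ or $\bar\nu$. They become regular upon multiplication by $\delta$, so Lemma~\ref{lem:H}(iii) applies. At $\zeta_0=0$, only the first term of \eqref{eq:Sodd} can have a pole, of order at most one. There, $J_3=J_4=\bar\nu=1$, and $(1,1,1)$ is a wheel. By \eqref{eq:Hred}, $H_{2k+4}(J_3,J_4,\bar\nu)$ vanishes at $\zeta=0$, which removes the pole.
\end{proof}

\subsection{Discussion}
\label{sec:disc}

\subsubsection{The elliptic formulas}

Theorem~\ref{thm:inhom} also evaluates the inhomogeneous scalar products in the conventions of \cite{BH}. The boundary vectors used there depend on an elliptic parameter $\lambda$. By \eqref{eq:Watson}, each is $K$ times the numerator of \eqref{eq:chi}, where $K$ and $K\mu$ (or $K\nu$) are its two components at $x=0$. The scalar products of \cite{BH} are therefore
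\begin{equation}
K^n\mathcal N_n^{-1}\prod_{i=1}^n\Bigl(t_{\alpha'}(-x_i)t_{\beta'}(-x_i)D(x_i)^n\Bigr)P_n(w(x_1),\dots,w(x_n)).
\end{equation}
The elliptic Tsuchiya determinant, through which they are expressed there, is the function
\begin{equation}
(\kappa A^2)^{k(k-1)}\prod_{i=1}^{2k}D(x_i)^{k-1}\,H_{2k}(w(x_1),\dots,w(x_{2k})).
\end{equation}

\subsubsection{Comparison of the proofs}

Both proofs rest on Theorem~\ref{thm:ZJ} and the boundary Yang-Baxter equation. The following steps of \cite{BH} are no longer needed.

First, the reduction relation of \cite[Proposition 3.9]{BH} is derived at $x_2=x_1+2\eta$. This requires moving $\check R$-matrices through the boundary vectors and evaluating two four-site matrix elements in theta functions \cite[Lemma 3.2]{BH}. The point $x_2=2\eta-x_1$ is equivalent by evenness, and there \eqref{eq:step2} replaces these computations.

Second, three further reduction relations are established for all $n$ in \cite[Proposition 3.10]{BH}, with explicit constants, and must be checked for the proposed solutions. All that remains of them is the proportionality at $n=2$ in the proof of Theorem~\ref{thm:inhom}.

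Third, the recursion is solved in \cite{BH} by elliptic determinants, with coefficients that are theta quotients in $\lambda$. Determinants, coefficients and prefactors are then converted into functions of $\zeta,\mu,\nu$, separately for each family and each parity of $n$. Here, theta functions are eliminated once, in the reduction relation, and $\lambda$ never appears.

Fourth, the proof of polynomiality in \cite{BH} relies on determinant condensation and on a confluent determinant obtained by divided differences \cite[Lemma 3.20]{BH}. The power counting of Lemma~\ref{lem:H}(iii) replaces both.

\section{Conclusion}
\label{sec:concl}

We have derived the sum rules of Brasseur and Hagendorf, with their inhomogeneous versions and their polynomiality, from the single relation \eqref{eq:Pred}. The derivation also explains the arguments $\bar\mu$ and $\bar\nu$: they are the values of $w(z)$ at which the boundary matrix $M(\eta-z)$ is singular.

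As in \cite{BH}, the results are conditional on Conjecture~\ref{conj}, which we have not proved. Since the transfer matrix plays no role after Theorem~\ref{thm:ZJ}, they hold for any family of entire vectors with the properties listed there. It would be interesting to extend the argument to the general solution of the boundary Yang-Baxter equation, which involves all four vectors $|e_\gamma\rangle$.

\end{document}
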